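\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathrm{He}}

\begin{document}

\title{{\bf On Heralded GHZ Graphs and Higher Dimensional Fidelity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any $n\geq 3$ parties and $a\geq\delta n$ ancillas, we determine, up to a logarithmic factor, the largest fidelity with which the perfect matchings of a weighted edge-coloured graph on $N=n+a$ vertices can produce the $d$-dimensional GHZ state. It lies between $\Omega_\delta(\min\{1,N/(d\log N)\})$ and $(N-1)/d$. In this range, and up to that factor, this answers a question of Krenn, Gu and Solt\'esz. The lower bound comes from a construction that reaches fidelity $1-\varepsilon$ with $O(\sqrt{ndL}+dL)$ ancillas, where $L=\log(nd/\varepsilon)$. Thus $o(n)$ ancillas suffice for fidelity tending to $1$ in every dimension $d=o(n/\log n)$. Among graphs that join the parties by maximally entangled pairs, the construction is optimal up to a factor $O(\sqrt{\log n})$ at small constant error, and destructive interference is necessary for it.
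\end{abstract}

\section{Introduction}
In 2017 Krenn, Gu and Zeilinger~\cite{KGZ} observed that optical experiments built from photon pair sources are described by graphs. A vertex is a detector, an edge is a source, and the colours at the two ends of an edge are the modes of its two photons. When every detector receives one photon, the resulting state is a weighted sum over perfect matchings. The central target is the GHZ state
\[
G=\sum_{c=0}^{d-1}e_c^{\otimes n}
\]
of $n$ parties in dimension $d$. As a tensor, $G$ is the equality function of arity $n$ on a domain of size $d$.

This target is hard to reach. Bogdanov~\cite{Bog} showed that with positive weights and more than four vertices only $d\leq 2$ is possible. Krenn and Gu conjectured that complex weights do no better. Work on their conjecture includes results for sparse graphs and graphs of low connectivity~\cite{CGI,CG}, and a no-go theorem in high dimension~\cite{KFT}. Dimension $3$ can be approached in a limit~\cite{KKTA}. Li and Liu~\cite{LL} obtain unbounded dimension by changing the model to sources of more than two photons.

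With pair sources, the usual remedy is to add \emph{ancillas}. These are heralding vertices of one fixed colour, which are not part of the output. Krenn, Gu and Solt\'esz~\cite{KGS} formalized this in their notion of a $k$-monochromatic graph. They asked for the largest fidelity that can be attained for given numbers of vertices, parties and colours. We denote this supremum by $F(n,a,d)$, where $a$ is the number of ancillas. Many small instances have been found by computer~\cite{RG}. The general constructions that we know enforce each colour separately and use on the order of $nd$ ancillas. When $a$ is proportional to $n$, they therefore reach only bounded dimension.

We show that the true answer is almost linear in the number of vertices.

\begin{theorem}\label{main}
For every $\delta>0$ there is $c_\delta>0$ with the following property. If $n\geq 3$, $d\geq 2$, $a\geq\delta n$ and $N=n+a$ is even, then
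\[
\Bigl(1-\frac1N\Bigr)\min\Bigl\{1,\frac{c_\delta N}{d\log N}\Bigr\}\;\leq\; F(n,a,d)\;\leq\;\min\Bigl\{1,\frac{N-1}{d}\Bigr\}.
\]
The upper bound holds for all $a\geq 0$.
\end{theorem}

The lower bound follows from a construction that needs far fewer than $\delta n$ ancillas when $d$ is small. Call a graph a \emph{Bell network} if every source between two parties emits a multiple of $\sum_c e_c\otimes e_c$. The multiples, and all edges at the ancillas, are arbitrary.

\begin{theorem}\label{construction}
Let $n,d\geq 2$, $0<\varepsilon<1$ and $L=2\log(2nd/\varepsilon)$. There is a Bell network with $n$ parties and
\[
O\bigl(\sqrt{ndL}+dL\bigr)
\]
ancillas whose fidelity in dimension $d$ is at least $1-\varepsilon$. The implied constant is absolute.
\end{theorem}

In fixed dimension, $O(\sqrt{n\log n})$ ancillas thus give fidelity $1-1/n$. The number of ancillas per party tends to zero for all $d=o(n/\log n)$. Our last theorem shows that, for Bell networks of any topology, the square root cannot be improved. It also shows that both the approximation and the cancellations are needed.

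\begin{theorem}\label{bell}
Let $3\leq d\leq n$, and let a Bell network with $n$ parties and $a$ ancillas have fidelity $F$.
\begin{enumerate}
\item If $F>127/128$, then $a>\sqrt{nd}/16-1$.
\item If $F=1$, then $a\geq n-2$.
\item If all weights are nonnegative, $n\geq 5$ and $a\leq n$, then
$F\leq\bigl(1+\frac{d-1}{2}(1-a/n)^2\bigr)^{-1}$.
\end{enumerate}
\end{theorem}

The construction has three steps. In the Hadamard basis, each branch of $G$ is a homogeneous component of a product of $d$ coherent states of amplitude $\sqrt{n/d}$, whose signs form a Reed--Muller codeword. We approximate each coherent state by a squeezed state times a polynomial. The degree of this polynomial grows with the amplitude, and not with its square. Finally, all $d$ branches share the same ancillas, and a parity check gadget selects the sign patterns.

Approximating cat states by polynomial multiples of squeezed states is a familiar idea in quantum optics~\cite{Dakna,CMG}. Summing over Boolean variables inside a matching polynomial goes back to Valiant~\cite{Valiant}. The upper bound in Theorem~\ref{main} is a Euclidean version of the slicing arguments for diagonal tensors of Tao~\cite{Tao} and Naslund~\cite{Naslund}. What it adds is the quantitative bound with ancillas. We claim no novelty for the exact no-go statement at $a=0$ that it implies (see~\cite{KFT}). The forms of these ideas that we need are all proved below.

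We do not remove the factor $\log N$ in Theorem~\ref{main}. We also do not determine $F(n,a,d)$ in general when $a=o(n)$. In particular, we do not know whether graphs other than Bell networks can improve on $\sqrt n$ ancillas in a fixed dimension $d\geq4$. Our construction is approximate, and does not bear on the Krenn--Gu conjecture itself.

\section{Preliminaries}
Write $[d]=\{0,1,\dots,d-1\}$. Logarithms are natural. We consider graphs on the vertices $1,\dots,N$, where $N=n+a$. The first $n$ vertices are the parties, and they take colours in $[d]$. The other $a$ vertices are the ancillas, and they always take the colour $0$. For $i<j$, and for each admissible pair of colours, we are given a weight $W_{ij}(c,c')\in\mathbb C$.

\begin{definition}{\rm
The \emph{state} of the graph is the tensor $T\in(\mathbb C^d)^{\otimes n}$ with entries
\[
T(c_1,\dots,c_n)=\sum_M\ \prod_{\{i<j\}\in M}W_{ij}(c_i,c_j),
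\]
where $M$ runs over the perfect matchings of $\{1,\dots,N\}$. Its \emph{fidelity} is $|\langle G,T\rangle|^2/(d\|T\|^2)$, taken to be $0$ if $T=0$. The graph is a \emph{Bell network} if $W_{ij}(c,c')=w_{ij}\delta_{cc'}$ whenever $i$ and $j$ are both parties.}
\end{definition}

For a power series $f=\sum_\kappa f_\kappa x^\kappa$ in $x=(x_c)_{c\in[d]}$, we use the Fock norm
\[
\|f\|^2=\sum_\kappa\kappa!\,|f_\kappa|^2 .
\]
This is the $L^2$ norm for the standard complex Gaussian measure. It is therefore invariant under real orthogonal changes of variables, and multiplicative on products of series in disjoint variables. It does not increase when we set variables to zero, or when we pass to the homogeneous part $[f]_n$ of degree $n$.

A symmetric tensor $T$ is determined by its polynomial $\sum T(c_1,\dots,c_n)x_{c_1}\cdots x_{c_n}$. If this polynomial is $n!f$, then an entry of $T$ with colour counts $\kappa$ equals $\kappa!f_\kappa$. Hence $\|T\|^2=n!\|f\|^2$, and the correspondence preserves angles. The polynomial of $G$ is $\sum_c x_c^n$. So, for any nonzero multiple $f_0$ of $\sum_c x_c^n$,
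\begin{equation}\label{angle}
\text{the fidelity of $T$ is at least } 1-\|f-f_0\|^2/\|f_0\|^2 .
\end{equation}

Put $Q(x)=\sum_c x_c^2$. Let $\xi=(\xi_k)$ be finitely many independent standard real Gaussian variables. A \emph{linear form} has complex coefficients and no constant term. The next lemma translates polynomials into graphs.

\begin{lemma}\label{wick}
Let $\ell_1,\dots,\ell_p,\ell'_1,\dots,\ell'_q$ be linear forms in $(x,\xi)$, let $t,b_1,\dots,b_q\in\mathbb C$, and put
\[
P(x)=\E\Bigl[\prod_{u=1}^p\ell_u\prod_{v=1}^q\bigl(b_v+\ell_v'^{\,2}\bigr)\Bigr].
\]
There is a Bell network with $n$ parties and $p+2q$ ancillas whose state is symmetric and has polynomial $n!\,[P(x)e^{tQ(x)/2}]_n$.
\end{lemma}
\begin{proof}
Take one ancilla for each $\ell_u$ and two for each $\ell'_v$. Write the form attached to an ancilla $u$ as $A_u(x)+B_u(\xi)$. Define the weights as follows.
\begin{itemize}
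\item Two parties are joined with weight $t\delta_{cc'}$.
\item A party in colour $c$ is joined to $u$ with the coefficient of $x_c$ in $A_u$.
\item Two ancillas $u,u'$ are joined with weight $\E[B_uB_{u'}]$. If they are the two copies of $\ell'_v$, we add $b_v$ to this weight.
\end{itemize}
These weights are invariant under permutations of the parties, so the state is symmetric.

Expand the factors $b_v+\ell_v'^{\,2}$ and apply Wick's formula. This shows that $P(x)$ is the sum, over all partial matchings of the ancillas, of the product of the edge weights times $\prod A_u(x)$ over the unmatched ancillas $u$. Fix a partial matching with $j$ unmatched ancillas. It extends to a perfect matching only if $n-j=2r$ for an integer $r\geq0$. In that case the number of extensions is
\[
\frac{n!}{(2r)!}\,(2r-1)!!=\frac{n!}{2^r r!}.
\]
In the polynomial of the state, each extension contributes the same term as in $P$, multiplied by $(tQ)^r$. Summing over the partial matchings gives $n!\,[Pe^{tQ/2}]_n$.
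\end{proof}

Let $\He_j$ be the Hermite polynomials for the standard Gaussian measure. They satisfy $\He_{j+1}(u)=u\He_j(u)-\He_j'(u)$ and $\E[\He_i\He_j]=j!\,\delta_{ij}$. We will also use the diagonal case of Mehler's formula:
\begin{equation}\label{mehler}
\sum_{j\geq0}\frac{\rho^j}{j!}\He_j(u)^2=\frac1{\sqrt{1-\rho^2}}\exp\Bigl(\frac{\rho u^2}{1+\rho}\Bigr),\qquad |\rho|<1 .
\end{equation}
The following lemma lets a Gaussian variable act as a random sign.

\begin{lemma}\label{sign}
For each $M\geq 0$ there is a polynomial $w_M$ such that
\[
\E[w_M(\xi)h(\xi)]=\tfrac12\bigl(h(1)+h(-1)\bigr)
\]
for every polynomial $h$ of degree at most $M$. Moreover, $w_M$ is a product of at most $M/2$ factors of the form $b+(\beta\xi)^2$.
\end{lemma}
\begin{proof}
Take $w_M(\xi)=\sum\He_j(1)\He_j(\xi)/j!$, summed over the even $j\leq M$. The identity holds for $h=\He_0,\dots,\He_M$, and hence for all $h$. If $w_M$ is constant, it equals $1$, the empty product. Otherwise it is a nonconstant polynomial in $\xi^2$, and we factor it over $\mathbb C$.
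\end{proof}

\section{GHZ states can be approximated with about $\sqrt{nd}$ ancillas}
We begin with one variable. The Taylor polynomial of $e^{\alpha y}$ needs degree about $\alpha^2$ to approximate it in the Fock norm. A Gaussian factor reduces this to about $\alpha$.

\begin{lemma}\label{coherent}
Let $\alpha>0$ and $L\geq1$. There are $t\in(0,1)$, an even integer $D\leq10\alpha\sqrt L+20L+2$, and a polynomial $g$ of degree at most $D$ such that $H(y)=g(y)e^{ty^2/2}$ satisfies
\[
\|H\|\leq e^{\alpha^2/2},\qquad \|H-e^{\alpha y}\|\leq e^{-L}e^{\alpha^2/2}.
\]
\end{lemma}
\begin{proof}
Let $\tau=\min\{1/2,\sqrt L/\alpha\}$ and $t=1-\tau$. Let $D$ be the least even integer with $D\geq10L/\tau$. It satisfies the stated bound.

In the Fock inner product, multiplication by $y$ is adjoint to $\partial=d/dy$. Hence the operators
\[
B=\frac{\partial-ty}{\sqrt{1-t^2}},\qquad B^*=\frac{y-t\partial}{\sqrt{1-t^2}}
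\]
are adjoint to each other, and $[B,B^*]=1$. The function $\varphi_0=(1-t^2)^{1/4}e^{ty^2/2}$ has norm $1$ and satisfies $B\varphi_0=0$. So the functions $\varphi_j=(B^*)^j\varphi_0/\sqrt{j!}$ are orthonormal. Put $u=y\sqrt{(1-t^2)/t}$. Then $B^*$ acts on the polynomial multiplying $\varphi_0$ as $\sqrt t\,(u-d/du)$. Thus
\[
\varphi_j(y)=\frac{t^{j/2}}{\sqrt{j!}}\,\He_j(u)\,\varphi_0(y).
\]

We have $\langle\varphi_j,e^{\alpha y}\rangle=\varphi_j(\alpha)$ and $\|e^{\alpha y}\|^2=e^{\alpha^2}$. Set $p_j=e^{-\alpha^2}\varphi_j(\alpha)^2$. For $0<z<1/t$, formula \eqref{mehler} with $\rho=tz$ gives
\begin{equation}\label{genfun}
\sum_{j\geq0}p_jz^j=\sqrt{\frac{1-t^2}{1-t^2z^2}}\;\exp\Bigl(\frac{\alpha^2(1-t)(z-1)}{1+tz}\Bigr).
\end{equation}
In particular, $\sum_jp_j=1$.

Now take $z=1+\tau/2$. Then $1-t^2\leq2\tau$ and $1-t^2z^2\geq1-tz\geq\tau/2$. So the right side of \eqref{genfun} is at most $2e^{\alpha^2\tau^2/2}\leq2e^{L/2}$. Since $\log z\geq\tau/3$,
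\[
\sum_{j>D}p_j\leq2e^{L/2}z^{-D}\leq2e^{L/2-10L/3}\leq e^{-2L}.
\]
Let $H$ be the orthogonal projection of $e^{\alpha y}$ onto the span of $\varphi_0,\dots,\varphi_D$. It has the required form, its norm is at most $e^{\alpha^2/2}$, and $\|H-e^{\alpha y}\|^2=e^{\alpha^2}\sum_{j>D}p_j$.
\end{proof}

Suppose now that $d=2^m$, and identify $[d]$ with $\mathbb F_2^m$. Define the Hadamard coordinates
\[
y_k=d^{-1/2}\sum_c(-1)^{k\cdot c}x_c,\qquad k\in\mathbb F_2^m .
\]
This change of variables is orthogonal and is its own inverse. In particular, $Q(x)=\sum_ky_k^2$. Let
\[
\mathcal C=\bigl\{\bigl(\sigma(-1)^{k\cdot c}\bigr)_{k\in\mathbb F_2^m}\;:\;\sigma=\pm1,\ c\in\mathbb F_2^m\bigr\}
\]
be the first order Reed--Muller code, which has $2d$ words. The polynomial in the next lemma is a sum of $2d$ products of $dD$ factors each. The point is that its cost is that of a bounded number of such products.

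\begin{lemma}\label{code}
Let $d=2^m$, let $t\in\mathbb C$, and let $g$ be a polynomial of degree at most $D$, where $D\geq2$ is even. Put
\[
P(x)=2^{-d}\sum_{s\in\mathcal C}s_0^{\,n}\prod_kg(s_ky_k).
\]
There is a Bell network with $n$ parties and at most $2dD+22d$ ancillas whose state is symmetric and has polynomial $n!\,[Pe^{tQ/2}]_n$.
\end{lemma}
\begin{proof}
Write $g(y)=\prod_{j=1}^D(\mu_jy+\nu_j)$, where some $\mu_j$ may be zero. Since $D$ is even, for $s=\pm1$ we have
\begin{equation}\label{linearize}
g(sy)=\prod_{j=1}^D(\mu_jy+\nu_js).
\end{equation}
Each factor on the right is a linear form in $(y,s)$.

Next we describe $\mathcal C$ by checks. For each $k$ of Hamming weight at least $2$, choose a unit vector $e=e(k)$ in its support, and impose
\[
s_k\,s_{k+e}\,s_e\,s_0=1 .
\]
Every word of $\mathcal C$ satisfies these checks. By induction on the weight of $k$, they determine $s$ from $s_0$ and its $m$ values at the unit vectors. So they have at most $2^{m+1}=2d$ solutions, and they define exactly $\mathcal C$.

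Four signs have product $1$ if their sum is $0$ or $\pm4$, and product $-1$ if their sum is $\pm2$. Hence the indicator of a check is $\chi(s_k+s_{k+e}+s_e+s_0)$, where
\[
\chi(v)=(v^2-4)(v^2-12)/48 .
\]
Let $\epsilon\in\{0,1\}$ be the parity of $n$, and define
\[
\Phi(y,\xi)=\xi_0^{\,\epsilon}\ \prod_k\prod_{j=1}^D(\mu_jy_k+\nu_j\xi_k)\prod_{\mathrm{wt}(k)\geq2}\chi\bigl(\xi_k+\xi_{k+e(k)}+\xi_{e(k)}+\xi_0\bigr).
\]
By \eqref{linearize}, $P$ is the average of $\Phi(y,s)$ over all $s\in\{\pm1\}^d$.

Let $M_k$ be the degree of $\Phi$ in $\xi_k$. There are fewer than $d$ checks, and each has degree $4$ in each of four variables. So $\sum_kM_k\leq dD+16d+1$. Applying Lemma~\ref{sign} to one variable at a time gives
\[
P(x)=\E\Bigl[\Phi(y,\xi)\prod_kw_{M_k}(\xi_k)\Bigr].
\]
This has the form required in Lemma~\ref{wick}. The linear factors cost at most $dD+1$ ancillas, the checks at most $4d$, and the polynomials $w_{M_k}$ at most $\sum_kM_k$. The total is at most $2dD+20d+2\leq2dD+22d$.
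\end{proof}

We are ready to prove Theorem~\ref{construction}.

\begin{proof}
Let $d'$ be the power of $2$ with $d\leq d'<2d$, and work first with $d'$ colours. Put $\alpha=\sqrt{n/d'}$. Take $t,D,g,H$ from Lemma~\ref{coherent}, and take the network of Lemma~\ref{code}. The number of its ancillas is at most
\[
2d'D+22d'=O\bigl(\sqrt{ndL}+dL\bigr).
\]
Up to a nonzero scalar, the polynomial of its state is
\[
f=\Bigl[\sum_{s\in\mathcal C}s_0^{\,n}\prod_kH(s_ky_k)\Bigr]_n .
\]

For the word $s_k=\sigma(-1)^{k\cdot c}$ we have $\alpha\sum_ks_ky_k=\sigma\sqrt n\,x_c$. So replacing $H(y)$ by $e^{\alpha y}$ turns $f$ into
\[
f_0=\Bigl[\sum_{\sigma,c}\sigma^ne^{\sigma\sqrt n\,x_c}\Bigr]_n=\frac{2n^{n/2}}{n!}\sum_cx_c^n .
\]
For a fixed word $s$, make this replacement one factor at a time. By Lemma~\ref{coherent} and the multiplicativity of the norm,
\[
\Bigl\|\prod_kH(s_ky_k)-\prod_ke^{\alpha s_ky_k}\Bigr\|\leq d'e^{-L}e^{d'\alpha^2/2}=d'e^{-L}e^{n/2}.
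\]
Summing over the $2d'$ words gives $\|f-f_0\|\leq2d'^2e^{-L}e^{n/2}$.

Now delete the colours $c\geq d$. The graph remains a Bell network. On polynomials, the deletion sets the corresponding variables $x_c$ to zero, so the error bound persists. After the deletion, $\|f_0\|^2=4dn^n/n!$. Using $n!\leq e\sqrt n\,(n/e)^n$ and $e^{-2L}=(\varepsilon/2nd)^4$, we obtain
\[
\frac{\|f-f_0\|^2}{\|f_0\|^2}\leq\frac{d'^4}{d}\,e^{-2L}\,\frac{n!\,e^n}{n^n}\leq16e\,d^3\sqrt n\,e^{-2L}\leq\varepsilon .
\]
By \eqref{angle}, the fidelity is at least $1-\varepsilon$.
\end{proof}

\section{The fidelity on $N$ vertices is at most $(N-1)/d$}
In this section the graph is arbitrary.

\begin{lemma}\label{distance}
If $T$ is the state of a graph with $n\geq3$ parties and $a$ ancillas, then
\[
\|T-G\|^2\geq d-(n-1)-a .
\]
\end{lemma}
\begin{proof}
Sort the perfect matchings by the partner of party $1$. This gives
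\[
T=\sum_{u=n+1}^{N}v_u\otimes T_u+\sum_{j=2}^nW_{1j}\otimes T_j .
\]
Here $v_u\in\mathbb C^d$ lies in the first tensor factor, $W_{1j}$ lies in the factors $1$ and $j$, and $T_u,T_j$ lie in the remaining factors.

Let $R$ act on the first factor as the orthogonal projection onto the common orthogonal complement of the $v_u$. Then $T'=RT$ has the form $\sum_{j=2}^nW'_{1j}\otimes T_j$. Also $\|(I-R)G\|^2=\sum_c\|(I-R)e_c\|^2\leq a$. Therefore
\begin{equation}\label{removeancillas}
\|T'-G\|^2=\|R(T-G)\|^2+\|(I-R)G\|^2\leq\|T-G\|^2+a .
\end{equation}

Let $\phi$ be a vector of the Fourier basis of $\mathbb C^d$, so that $|\phi_c|^2=1/d$ for all $c$. Contracting the first factor with $\phi$ gives
\[
T'_\phi=\sum_{j=2}^nz_j\otimes T_j,\qquad G_\phi=\sum_c\overline{\phi_c}\,e_c^{\otimes(n-1)},
\]
where $z_j$ is a vector in the $j$-th factor. Note that $\|G_\phi\|=1$.

Let $\Pi_j$ project the $j$-th factor onto $z_j^\perp$. These projections commute, and their product $\Pi$ annihilates $T'_\phi$. Since $n-1\geq2$, the terms of $G_\phi$ remain orthogonal after an operator is applied to one factor. Hence
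\[
\|(I-\Pi_j)G_\phi\|^2=\frac1d\sum_c\|(I-\Pi_j)e_c\|^2\leq\frac1d .
\]
From $I-\Pi\leq\sum_j(I-\Pi_j)$ we get
\[
\|T'_\phi-G_\phi\|^2\geq\|\Pi G_\phi\|^2\geq1-\frac{n-1}{d}.
\]
Summing over the $d$ basis vectors gives $\|T'-G\|^2\geq d-(n-1)$. Together with \eqref{removeancillas}, this proves the lemma.
\end{proof}

Theorem~\ref{main} follows from this lemma and Theorem~\ref{construction}.

\begin{proof}
If $T$ has fidelity $F$, then $\min_{\lambda\in\mathbb C}\|\lambda T-G\|^2=d(1-F)$. Each $\lambda T$ is again the state of a graph, obtained by scaling the edges at party $1$. So Lemma~\ref{distance} gives $d(1-F)\geq d-(N-1)$, which is the upper bound.

For the lower bound, let $c>0$ be small and put $d_0=\min\{d,\lceil cN/\log N\rceil\}$. If $d_0=1$, a single monochromatic perfect matching has fidelity $1/d$, which is at least $cN/(d\log N)$.

Otherwise $2\leq d_0\leq2cN/\log N$. Apply Theorem~\ref{construction} in dimension $d_0$ with $\varepsilon=1/N$. Then $L=O(\log N)$, and the network has $O(\sqrt c\,N)$ ancillas. Since $a\geq\delta N/(1+\delta)$, this number is at most $a$ for a suitable $c=c_\delta$. The state is nonzero, so the network has an even number of vertices. We can therefore bring the number of ancillas up to exactly $a$ by adding isolated edges of weight $1$. Regarded as a state in dimension $d$, it has fidelity at least $(1-1/N)\,d_0/d$.
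\end{proof}

The hypothesis $n\geq3$ cannot be dropped, because a single source produces $G$ for $n=2$ in every dimension. The constant in the upper bound is sharp. Indeed, colour the three perfect matchings of $K_4$ with three different colours. This gives fidelity $3/d$, so $F(4,0,d)=3/d$ for all $d\geq3$.

\section{The limits of Bell networks}
Let $\omega=e^{2\pi i/d}$, and let $\phi_r=d^{-1/2}\sum_c\omega^{rc}e_c$ for $r\in\mathbb Z_d$. For a word over $\mathbb Z_d$ with $n_r$ occurrences of the letter $r$, define its \emph{imbalance} as
\[
\Delta=\sum_{0<r<d/2}|n_r-n_{-r}| .
\]

\begin{lemma}\label{imbalance}
A Bell network with $n$ parties and $a$ ancillas has fidelity at most $\Pr[\Delta\leq a+1]$, where $\Delta$ is the imbalance of a uniformly random word of length $n-1$.
\end{lemma}
\begin{proof}
Expand the state in the basis $\phi_{r_1}\otimes\dots\otimes\phi_{r_n}$. We have
\[
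\sum_ce_c\otimes e_c=\sum_r\phi_r\otimes\phi_{-r}.
\]
So two parties that are matched to each other carry opposite letters. At most $a$ parties are matched to ancillas. Hence the state is supported on words of imbalance at most $a$.

In the same basis, $G/\sqrt d$ is the uniform superposition of the words with $r_1+\dots+r_n=0$. By the Cauchy--Schwarz inequality, the fidelity is at most the probability that a uniformly random such word has imbalance at most $a$. The first $n-1$ letters of this word are independent and uniform. Deleting the last letter changes the imbalance by at most $1$.
\end{proof}

We finish by proving Theorem~\ref{bell}.

\begin{proof}
(1) For $0<r<d/2$, let $X_r=n_r-n_{-r}$ in the random word of Lemma~\ref{imbalance}. This is a sum of $n-1$ independent symmetric variables with values in $\{0,\pm1\}$. Its variance is $\sigma^2=2(n-1)/d\geq n/d\geq1$, and $\E X_r^4\leq\sigma^2+3\sigma^4\leq4\sigma^4$. H\"older's inequality gives
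\[
\E|X_r|\geq(\E X_r^2)^{3/2}/(\E X_r^4)^{1/2}\geq\sigma/2 .
\]
Since $d\geq3$, the number of indices $r$ lies between $d/4$ and $d/2$. Therefore
\[
\E\Delta\geq\sqrt{nd}/8,\qquad \E\Delta^2\leq(d/2)^2\sigma^2\leq nd/2 .
\]
By the Paley--Zygmund inequality,
\[
\Pr\bigl[\Delta>\sqrt{nd}/16\bigr]\geq\frac{(\E\Delta)^2}{4\,\E\Delta^2}\geq\frac1{128}.
\]
If $a+1\leq\sqrt{nd}/16$, Lemma~\ref{imbalance} now gives $F\leq127/128$.

(2) The word $11\cdots1$ of length $n-1$ has imbalance $n-1$. So by Lemma~\ref{imbalance}, $F=1$ forces $a+1\geq n-1$.

(3) Let $h_c=T(c,\dots,c)$. For $c'\neq c$, let $T^{c,c'}_{ij}$ be the entry of $T$ with colour $c'$ at the parties $i,j$ and colour $c$ elsewhere. Every perfect matching has at least $(n-a)/2$ edges between parties. Changing the colour of one of these edges from $c$ to $c'$ does not change the weight of the matching. Since all weights are nonnegative,
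\[
\sum_{i<j}T^{c,c'}_{ij}\geq\frac{n-a}{2}\,h_c .
\]
There are fewer than $n^2/2$ pairs, so the Cauchy--Schwarz inequality gives
\[
\sum_{i<j}\bigl(T^{c,c'}_{ij}\bigr)^2\geq\frac12\Bigl(1-\frac an\Bigr)^2h_c^2 .
\]
For $n\geq5$ these colourings are distinct for distinct $(c,c',\{i,j\})$, and none is monochromatic. Thus
\[
\|T\|^2\geq\Bigl(1+\frac{d-1}{2}\Bigl(1-\frac an\Bigr)^2\Bigr)\sum_ch_c^2 .
\]
The claim follows from $\langle G,T\rangle^2=(\sum_ch_c)^2\leq d\sum_ch_c^2$.
\end{proof}

\end{document}
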